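\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ekt}{\mathbb{E}(-1,\tau)}
\newcommand{\hr}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\pai}{\partial_\infty}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
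\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On the asymptotic Plateau problem in $\ekt$ at the critical height.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study area minimizing surfaces in $\ekt$ whose asymptotic boundary attains the critical height $\sqrt{1+4\tau^2}\,\pi$. We extend the existence theorem for tall curves to this case, with a sharp condition relating the slope of the curve to the second derivative of its height. We also determine exactly which transverse configurations of critical height are local obstructions. In $\hr$, a smooth Jordan curve satisfying a transversality condition bounds an area minimizing surface if and only if its height is at least $\pi$, and this is false without transversality.
\end{abstract}

\section{Introduction.}

The asymptotic Plateau problem in $\hr$ was solved for graphs over $\pai\mathbb H^2$ by Nelli and Rosenberg~\cite{NR}. Sa Earp and Toubiana~\cite{ST} found that a curve which folds back within vertical distance less than $\pi$ bounds no properly immersed minimal surface. Coskunuzer~\cite{Co} showed that the height $\pi$ separates existence from nonexistence of area minimizing surfaces, leaving aside curves of height exactly $\pi$ and a class of exceptional curves. See also Kloeckner and Mazzeo~\cite{KM}.

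In the homogeneous space $\ekt$, which is $\hr$ when $\tau=0$, the corresponding height is
$$h_*=c\pi,\qquad c=\sqrt{1+4\tau^2}.$$
Klaser, Menezes and Ramos~\cite[Theorem 1.4]{KMR} proved existence when all vertical gaps of the curve are longer than $h_*$. Castro-Infantes~\cite[Theorem 1.2]{CI}, improving \cite[Theorem 1.5]{KMR}, proved nonexistence when there is a gap shorter than $h_*$ over every point of an open arc. Neither result decides what happens when the shortest gap has length $h_*$. In \cite{KMR} it was expected that nonexistence persists for gaps of length at most $h_*$ over an open arc, and this was left open even for $\tau=0$. The critical case is the subject of this paper.

We regard $\ekt$ as $\mathbb D\times\R$ with the metric
$$\frac{4(dx^2+dy^2)}{(1-x^2-y^2)^2}+\Big(dt+\frac{4\tau(y\,dx-x\,dy)}{1-x^2-y^2}\Big)^2 .$$
Its asymptotic boundary is $\mathbb S^1\times\R$, with coordinates $(\theta,t)$, and $\pai\Sigma$ is the set of limit points there of a surface $\Sigma$. A \emph{curve} $\G$ is a finite union of disjoint, piecewise smooth, simple closed curves in $\mathbb S^1\times\R$, and $\Om$ denotes its complement. We call $\G$ \emph{fillable} if $\G=\pai\Sigma$ for a complete, properly embedded, possibly disconnected, area minimizing surface $\Sigma$. Competitors are not required to be oriented.

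\begin{definition}
A \emph{segment} of $\G$ is a component of the intersection of $\Om$ with a vertical line. It is \emph{long}, \emph{critical} or \emph{short} if its length is greater than, equal to or less than $h_*$. The \emph{height} $h(\G)$ is the infimum of the lengths of the segments, and $\G$ is \emph{tall} if all of them are long. A bounded segment is \emph{regular} if $\G$ is smooth and not vertical at its two endpoints. The curve $\G$ is \emph{regular} if all its short and critical segments are regular.
\end{definition}

Near a regular segment, $\G$ consists of two smooth graphs $t=m(\theta)\pm h(\theta)/2$. We write
$$\ve=h-h_*,\qquad \sigma=\tau(m'+2\tau),\qquad \sigma^\pm=\max\{\pm\sigma,0\}.$$

\begin{definition}
Consider a regular critical segment over $\theta_0$, with $\ve\ge0$ near $\theta_0$, and let
$$D=\sqrt{h_*h''(\theta_0)/2}+4\sigma(\theta_0).$$
The segment is \emph{positive} if $D>0$ and \emph{negative} if $D<0$. It is \emph{neutral} if $D=0$ and $\sigma\ge-C\sqrt\ve$ near $\theta_0$ for some constant $C$.
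\end{definition}

Our main existence result contains the one for tall curves, which have no critical segments.

\begin{theorem}\label{thmexist}
Let $\G$ be a regular curve with $h(\G)\ge h_*$ whose critical segments are all positive or neutral. If every component of $\Om$ contains a long or a positive segment, then $\G$ is fillable.
\end{theorem}

For example, let $h\ge h_*$ be smooth on $[-2,2]$, with $h=h_*$ on $[-1,1]$ and $h(\pm2)>h_*$. The Jordan curve bounding $\{|\theta|<2,\ |t|<h(\theta)/2\}$ has $\sigma=2\tau^2$, so it is fillable. Thus the expectation in \cite{KMR} fails for every $\tau$. When $\tau=0$ we have $\sigma\equiv0$, and we obtain a characterization which includes the height $\pi$.

\begin{corollary}\label{corproduct}
Let $\G\subset\pai(\hr)$ be a smooth regular curve. Assume that no two of its components are graphs over $\mathbb S^1$ differing by a vertical translation of length $\pi$. Then $\G$ is fillable if and only if $h(\G)\ge\pi$.
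\end{corollary}

When $\tau\ne0$ there is a new obstruction. We use the convention $0\cdot\infty=0$.

\begin{theorem}\label{thmnonexist}
Let $\G$ have a regular critical segment over $\theta_0$, with $\ve\ge0$ near $\theta_0$. If $\G$ is fillable, then on some neighborhood $I$ of $\theta_0$
\begin{equation}\label{eqlog}
\int_I\sigma^-\,|\log\ve|\,d\theta<\infty .
\end{equation}
\end{theorem}

So the expectation in \cite{KMR} is correct for an arc of regular critical segments on which $\sigma$ is negative somewhere. The two theorems also give the following.

\begin{corollary}\label{corparallel}
Let $\tau\neq0$ and $m\in C^\infty(\mathbb S^1)$. The union of the graphs $t=m\pm h_*/2$ is fillable if and only if $\tau(m'+2\tau)\ge0$ everywhere.
\end{corollary}

The next result shows that \eqref{eqlog} is the only local obstruction at such a segment, and that the threshold $D=0$ in Theorem~\ref{thmexist} is sharp.

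\begin{theorem}\label{thmsharp}
Let $\G$ have a regular critical segment $\ell$ over $\theta_0$, with $\ve\ge0$ near $\theta_0$.
\begin{enumerate}
\item[(a)] If \eqref{eqlog} holds near $\theta_0$, some fillable curve agrees with $\G$ near $\overline\ell$.
\item[(b)] If $\ell$ is negative, some nonfillable Jordan curve agrees with $\G$ near $\overline\ell$.
\end{enumerate}
If $h''(\theta_0)>0$, these curves can be chosen with all segments other than $\ell$ long.
\end{theorem}

If $\sigma(\theta_0)<0$ and $0<h''(\theta_0)<32\sigma(\theta_0)^2/h_*$, both parts apply. Hence, for $\tau\ne0$, fillability is not determined by the shape of $\G$ near its critical segments. Finally, neither regularity nor the assumption on the components can be removed from Corollary~\ref{corproduct}.

\begin{proposition}\label{propexamples}
Let $\tau=0$.
\begin{enumerate}
\item[(a)] The union of the graphs $t=\Lambda\cos\theta\pm\pi/2$ is fillable for $\Lambda=0$ and is not fillable for large $\Lambda$.
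\item[(b)] There is a smooth Jordan curve of height $\pi$ which is not fillable.
\end{enumerate}
\end{proposition}

\begin{remark}
These results do not classify all curves. We give no general criterion for curves which are not regular, for segments with $D=0$ which are not neutral, or for components of $\Om$ made only of neutral segments. Nor do we identify the global condition that decides the case of negative segments satisfying \eqref{eqlog}.
\end{remark}

The scheme of the existence proof, compact Plateau problems controlled by barriers, is that of \cite{Co,KM,KMR}. The barriers used there are the tall rectangles, which escape to infinity at the critical height. We replace them by modulations of the parabolic catenoids $y=a\cos(t/c)$ of the half-space model, in which $a$ becomes a function of $x$. These surfaces are due to Hauswirth~\cite{Ha} and Daniel~\cite{Da} for $\tau=0$, and their Jacobi fields are studied in \cite{FMMR}; for $\tau\ne0$ see \cite[Section 3]{CI}. Castro-Infantes observed there that the height of their tilted versions lies above or below $h_*$ according to the sign of $\tau$ times the slope, which anticipates the role of $\sigma$. Our area comparisons at infinity are in the spirit of the renormalized area of Alexakis and Mazzeo~\cite{AM}.

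Section~\ref{secprel} sets up the barriers and a calibration. The results above are proved in Section~\ref{secproofs}, using an expansion whose proof is left to Section~\ref{secexp}.

\section{Preliminaries.}\label{secprel}

By a \emph{chart} we mean the map
$$(x,y,t)\mapsto\Big(\frac{z-i}{z+i},\ t-4\tau\arctan\frac{x}{y+1}\Big),\qquad z=x+iy,\quad y>0,$$
followed by an isometry of $\ekt$; see \cite[Section 2]{CI}. In a chart the metric is $y^{-2}(dx^2+dy^2)+(dt-2\tau\,dx/y)^2$, and $dV=y^{-2}dx\,dy\,dt$. The frame
$$e_1=y\partial_x+2\tau\partial_t,\qquad e_2=y\partial_y,\qquad e_3=\partial_t$$
is orthonormal, with $\dv e_1=\dv e_3=0$ and $\dv e_2=-1$. The planes $t=\text{const}$ have unit normal $\nn=(2\tau e_1+e_3)/c$, so they are minimal.

Near a regular segment over $\theta_0$ we use a chart in which the point $(\theta,t)$ has coordinates $x=\tan\frac{\theta-\theta_0}2$ and $t+2\tau(\theta-\theta_0)$. We then regard $m,h,\ve$ as functions of $x$ in this chart, and put $\sigma=\tau m'(x)$. This multiplies $\sigma$ and $D$ by $d\theta/dx>0$, so all conditions in the Introduction keep their form. We call $\{|t-m|<h/2\}$ the \emph{strip}. If $\ve\ge0$, Taylor's formula gives the standard inequality
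$$|\ve'|\le C\sqrt\ve$$
near $x=0$. The letter $C$ denotes positive constants which may change from line to line.

\subsection{Sets of least perimeter}

A set $E$ is \emph{minimizing} if no compactly supported modification decreases its perimeter $P$. Since $\ekt$ is diffeomorphic to $\R^3$, the properly embedded area minimizing surfaces are the boundaries of minimizing sets. We use the following standard facts \cite{Gi,Si,Sc}. A sequence of sets minimizing in larger and larger compact sets subconverges in $L^1_{\rm loc}$ to a minimizing set. If $E$ is minimizing, then $\partial E$ is smooth, with second fundamental form bounded in terms of $\tau$. In a ball of radius $\varrho$ centered on $\partial E$, the area of $\partial E$ and the volumes of $E$ and of its complement $E^c$ have positive lower bounds depending only on $\varrho$ and $\tau$.

For $q\in\overline{\mathbb D}\times\R$, we write $q\in E^\circ$ if $E$ contains almost every point of $\ekt$ in a neighborhood of $q$. Split $\Om=\Om^+\cup\Om^-$ so that the two sides of each component of $\G$ have opposite signs. A minimizing set $E$ \emph{fills} $\Om^+$ if $\Om^+\subset E^\circ$ and $\Om^-\subset(E^c)^\circ$.

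\begin{lemma}\label{lemfill}
Let $E$ be minimizing. Then $\pai\partial E=\G$ if and only if $E$ or $E^c$ fills $\Om^+$.
\end{lemma}
\begin{proof}
The ``if'' part holds because each point of $\G$ is in the closures of both $\Om^+$ and $\Om^-$. Conversely, each component of $\Om$ lies in $E^\circ$ or in $(E^c)^\circ$. Suppose that both sides of a component of $\G$ lie in, say, $E^\circ$. Take a smooth nonvertical point $q$ of this component and points $p_n\in\partial E$ tending to $q$. For small fixed $\varrho$, the set $B(p_n,\varrho)\setminus E$ lies in $\{|t-t(q)|\le o(1)\}$, in a chart. Its volume tends to zero, a contradiction.
\end{proof}

We consider two kinds of sequences $E_n$ associated with $\G$.
\begin{enumerate}
\item[(A)] Let $E_0=\{(z,t): z\ne0,\ (z/|z|,t)\in\Om^+\}\subset\mathbb D\times\R$, and let $K_n$ be a compact exhaustion of $\ekt$. The set $E_n$ has least perimeter among those equal to $E_0$ outside $K_n$.
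\item[(B)] The sets $E_n$ are minimizing, and each compact subset of $\Om^+$ (of $\Om^-$) lies in $E_n^\circ$ (in $(E_n^c)^\circ$) for large $n$.
\end{enumerate}
A point of $\Om^+$ (of $\Om^-$) is \emph{protected} if a fixed neighborhood of it is contained in $E_n$ (in $E_n^c$) for all large $n$. If every point of $\Om$ is protected, a subsequential limit of $E_n$ fills $\Om^+$, and $\G$ is fillable. By symmetry, we only discuss points of $\Om^+$.

\subsection{Horizontal graphs}

For a positive function $u(x,t)$, let $F=y-u$, so that $\nabla F=-(yu_x+2\tau u_t)e_1+ye_2-u_te_3$. Differentiating in the frame gives, on the graph $y=u$,
$$\dv\frac{\nabla F}{|\nabla F|}=-\frac{u^2M[u]}{|\nabla F|^3},$$
where
\begin{equation}\label{eqM}
\begin{split}
M[u]={}&c^2u_{tt}+u+2\tau(2uu_{xt}+u_xu_t)\\
&+(u^2+u_t^2)u_{xx}-2u_xu_tu_{xt}+u_x^2(u_{tt}+u).
\end{split}
\end{equation}
For $\tau=0$ this is the horizontal minimal operator studied in \cite{Sa}. We use the following form of the sweeping principle.

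\begin{lemma}\label{lemsweep}
Let $u_\lambda$, $0\le\lambda\le\lambda_0$, be a continuous family of continuous functions on a compact set $Q\subset\R^2$, with $u_0\le0$. Assume that $u_\lambda$ is smooth and $M[u_\lambda]>0$ at the interior points of $Q$ where $u_\lambda>0$. Let
$$G=\{(x,y,t):(x,t)\in Q,\ 0<y\le\max_\lambda u_\lambda(x,t)\}.$$
Suppose that adding to $E$ a set compactly contained in a certain neighborhood of $G$ never decreases its perimeter. If $E^\circ$ contains the points of $G$ with $y$ sufficiently small and the points of $G$ over $\partial Q$, then $G\subset E^\circ$.
\end{lemma}
\begin{proof}
Otherwise, by compactness, there is a least $\lambda>0$ for which some $p\in G\setminus E^\circ$ satisfies $y\le u_\lambda$. Then $\{0<y<u_\lambda\}\subset E^\circ$, and $p$ lies on the graph of $u_\lambda$ over an interior point of $Q$. Put $F=y-u_\lambda+|\cdot-p|^4-\eta$, with the Euclidean norm. The field $Y=\nabla F/|\nabla F|$ has negative divergence in a small ball $B$ about $p$. For small $\eta>0$ and $V=B\cap\{F<0\}$, the set $V\setminus E$ is compactly contained in $B$. The divergence theorem gives
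$$0\le P(E\cup V;B)-P(E;B)\le\int_{V\setminus E}\dv Y .$$
So $V\setminus E$ is null and $p\in E^\circ$, a contradiction.
\end{proof}

In case (A), the hypotheses of Lemma~\ref{lemsweep}, except the one over $\partial Q$, hold for every $E_n$ as soon as $G\subset E_0^\circ$. On bounded parts of a chart, radial projection has the form $(x,y,t)\mapsto(x,t)+O(y)$. So there is $\kappa_0>0$ such that
\begin{equation}\label{eqcone}
(x,t)\in\Om^+,\quad y\le\kappa_0\dist((x,t),\G)\quad\Longrightarrow\quad(x,y,t)\in E_0^\circ .
\end{equation}
In case (B), the same hypotheses hold for large $n$ if $Q\subset\Om^+$.

\begin{lemma}\label{lemprot}
Let $E_n$ be of kind (A) or (B).
\begin{enumerate}
\item[(i)] The points of a long segment are protected.
\item[(ii)] If one point of a segment is protected, all of them are.
\item[(iii)] Let $E_n$ be of kind (A), or constant of kind (B). Let $(0,t_0)\in\Om^+$ be protected, and suppose that $\G$ is a smooth graph $t=f(x)$ near the lower endpoint of its segment. Then there are $r,\kappa>0$ such that, for large $n$,
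$$\{|x|\le r,\ f(x)<t\le t_0,\ 0<y\le\kappa(t-f(x))\}\subset E_n^\circ .$$
The analogous statement holds at an upper endpoint.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A point of a long segment is interior to a rectangle $Q=\{|x|\le r,\ |t-t_0|\le l/2\}\subset\Om^+$ with $h_*<l<2h_*$. Put $\mu=-\cos(l/2c)>0$ and
$$u_\lambda=\lambda(r^2-x^2)\Big(\cos\frac{t-t_0}c+\mu\Big).$$
This vanishes on $\partial Q$ and is positive inside. Each nonlinear term of \eqref{eqM} has a factor $u$, $u_t$ or $u_{tt}$, so $M[u_\lambda]=\lambda(r^2-x^2)(\mu+O(\lambda))$. Lemma~\ref{lemsweep} applies for small $\lambda_0$.

(iii) Choose $r$ so that $[-2r,2r]\times\{t_0\}$ lies well inside the protected neighborhood and $\{|x|\le 2r,\ f<t\le t_0\}\subset\Om^+$. For $|x_0|\le r$ and $\eta>0$ let
$$\varphi=f+\eta+K(x-x_0)^2,\qquad Q=\{|x-x_0|\le r,\ \varphi\le t\le t_0\},$$
where $Kr^2>t_0-\min f$. The functions $u_\lambda=\lambda(e^{t-\varphi}-1)$ satisfy $M[u_\lambda]\ge\lambda(c^2-C\lambda)$ and $\lambda(t-\varphi)\le u_\lambda\le C\lambda(t-f)$ on $Q$. They vanish on $\partial Q$ except along $t=t_0$. Thus Lemma~\ref{lemsweep} applies with a small $\lambda_0$ independent of $x_0$ and $\eta$. Evaluate at $x=x_0$ and let $\eta\to0$.

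(ii) Use the same barrier with $x_0=0$, a fixed small $\eta$, and $f$ a constant such that $(0,f)$ is in the segment. Points above $t_0$ are treated in the same way.
\end{proof}

For a constant sequence, the constants in (iii) depend only on bounds for $t_0-f$ and the $C^2$ norm of $f$, and on the sizes of the neighborhoods just used.

\begin{lemma}\label{lemhull}
If $E$ fills $\Om^+$, then $\partial E$ has bounded height in $\mathbb D\times\R$. If $\G\subset[-r,r]\times[t_1,t_2]$ in a chart, then $\partial E\subset\{x^2+y^2\le r^2,\ t_1\le t\le t_2\}$.
\end{lemma}
\begin{proof}
Fix a barrier as in Lemma~\ref{lemprot}(i) and a point of its region $G$. Every positive isometry of $\mathbb H^2$ has a lift which changes $t$ by at most $2\pi|\tau|$ \cite[Corollary 2.2]{KMR}. So an isometry takes the chosen point to any given $p$, and takes $Q$ into a slab of fixed width about $p$. If $|t(p)|$ is large, the image of $Q$ misses $\G$, and Lemma~\ref{lemsweep} gives $p\notin\partial E$. The second claim now follows from the maximum principle with the minimal surfaces $x^2+y^2=\text{const}$ and $t=\text{const}$.
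\end{proof}

The barriers at a critical segment come from the next result, proved in Section~\ref{secexp}.

\begin{proposition}\label{propexp}
Consider a regular critical segment over $x=0$ with $\ve\ge0$ nearby, and let $s=(t-m(x))/c$. There are smooth functions $w_1,\dots,w_4$ of $s\in[-2,2]$, vanishing at $\pm\pi/2$, with the following property. Let $\vartheta\in[\frac12,2]$, and let $a(x)>0$ be smooth on a subinterval of a fixed small neighborhood of $0$, with
$$\rho:=a+\sum_{j=1}^4|a^{j-1}a^{(j)}|^{1/j}\le1 .$$
Then
$$u[a]=a\Big(\cos s+\frac{\vartheta\ve}{2c}+a'w_1+a\sigma w_2+a'^2w_3+aa''w_4\Big)$$
satisfies, with constants independent of $a$,
\begin{gather*}
\frac{2c^2}{a}M[u[a]]=R[a]+O(\rho^3+a\rho+\ve\rho+a\sqrt\ve),\\
R[a]:=\vartheta c\,\ve+4\sigma a+\frac\pi4(2aa''-a'^2).
\end{gather*}
\end{proposition}

We set $u[a]=0$ where $a=0$. Since $|w_i|\le C|\cos s|$, we have
$$u[a]=a\big((1+O(\rho))\cos s+\vartheta\ve/2c\big).$$
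The edges of the strip are $|s|=\pi/2+\ve/2c$. Hence, for fixed $\vartheta\neq1$ and small $\rho$ and $\ve$, on the closed strip
\begin{equation}\label{eqedge}
u[a]\le Ca\dist((x,t),\G)\ \text{ if }\vartheta<1,\qquad u[a]\ge0\ \text{ if }\vartheta>1 .
\end{equation}

\subsection{A calibration}

Given the strip, put $k=h/\pi$ and $\phi=(t-m)/k$, and let $\bar\phi$ be $\phi$ truncated to $[-\pi/2,\pi/2]$. The unit field
$$X=\cos\bar\phi\;e_2+\sin\bar\phi\;\nn$$
is locally Lipschitz, and $\dv X=\cos\bar\phi\,(\nn(\phi)-1)$. That is,
\begin{equation}\label{eqdiv}
\dv X\,dV=-\cos\bar\phi\,\Big(\frac{\ve}{\pi y^2}+\frac{2(\sigma+\tau k'\phi)}{cy}\Big)dx\,dy\,d\phi .
\end{equation}
For a surface $S$ with unit normal $\nu$, let
$$\cX(S)=\int_S(1-\langle X,\nu\rangle)=\frac12\int_S|\nu-X|^2\le2\,{\rm Area}(S).$$
Let $E$ be minimizing and let $W$ be open, with piecewise smooth boundary, such that $E\cap W$ is relatively compact. Comparing $E$ with $E\setminus W$ and using the divergence theorem, we get
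\begin{equation}\label{eqcomp}
\cX(\partial E\cap W)\le\cX(\partial W\cap\overline E)-\int_{E\cap W}\dv X .
\end{equation}
Here the normals point out of $E$ and into $W$.

\begin{lemma}\label{lemcap}
Let $a>0$ be $C^1$ on a compact interval $J$, and suppose that $\ve\ge0$. Let $S_\eta$ be the surface $y=\eta+a\cos\phi>0$, $x\in J$, $|\phi|\le2$, oriented towards increasing $y$. Then
$$\limsup_{\eta\to0^+}\cX(S_\eta)\le C\int_J\Big(\frac{a'^2+\ve^2}{a}+a(m'^2+k'^2)\Big)dx,$$
where $C$ depends only on $\tau$ and a bound for $\omega:=\ve+|a'|+a|m'|+a|k'|$.
\end{lemma}
\begin{proof}
Let $u=\eta+a\cos\phi$, with $\eta\le\min a$, and $F=y-u$. On $S_\eta$,
$$\nabla F=ue_2+\frac{ca}k\sin\phi\;\nn+u(a\phi_x\sin\phi-a'\cos\phi)e_1 .$$
Put $b=ca/k$ for $|\phi|\le\pi/2$, and $b=ca|\sin\phi|/k$ otherwise. Then $\nabla F=bX+Z$, with $b\ge a/C$ and $|Z|\le C(\min\{\eta,u\}+u\omega)$. So $|\nu-X|\le C|Z|/a$, while $dA=u^{-2}|\nabla F|k\,dx\,d\phi\le Cau^{-2}dx\,d\phi$. Therefore
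$$\cX(S_\eta)\le C\iint_{u>0}\frac{\min\{\eta/u,1\}^2+\omega^2}{a}\,dx\,d\phi,$$
and dominated convergence finishes the proof.
\end{proof}

\section{Existence and nonexistence results.}\label{secproofs}

\subsection{The proof of Theorem~\ref{thmexist}.}

We use the sequence (A) and show that every point of $\Om$ is protected.

\begin{lemma}\label{lempos}
A positive segment is protected.
\end{lemma}
\begin{proof}
There are $B_0\ge0$, $\vartheta\in[\frac12,1)$ and $\gamma\in(0,\vartheta c)$ such that, near $x=0$,
\begin{equation}\label{eqchoice}
4\sigma+\pi B_0\ge\gamma,\qquad(\vartheta c-\gamma)\ve\ge(\gamma+4\sigma^-)B_0x^2 .
\end{equation}
Indeed, if $\sigma(0)>0$, take $B_0=0$. Otherwise $D>0$ says that $c\pi h''(0)/2>16\sigma(0)^2$. We then take $\pi B_0$ slightly larger than $4|\sigma(0)|$, with $\vartheta$ close to $1$ and $\gamma$ small.

Given $\delta>0$, a logarithmic cutoff provides a smooth $\chi_1\colon\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ near $0$, with $|x\chi_1'|+x^2|\chi_1''|\le\delta$. Put $\chi(x)=\chi_1(x/r)$, and let $r_1>0$ be such that $\chi=1$ on $[-r_1,r_1]$. Consider
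$$a=\chi^2(A+Bx^2),$$
where $(A,B)$ moves along straight lines from $(0,0)$ to $(0,B_0)$ and then to $(A_0,B_0)$, with $0<A_0\le r^2$. Where $a>0$,
$$\tfrac14(2aa''-a'^2)=\chi^4AB+a\chi\big(2Bx\chi'+(A+Bx^2)\chi''\big).$$
Along the path $AB=AB_0$. Also $AB\chi^2(1-\chi^2)\le Aa/r_1^2$. So \eqref{eqchoice} gives
$$R[a]\ge\gamma(\ve+a)-\pi a\big(2B_0\delta+A_0r_1^{-2}+A_0\max|\chi''|\big).$$
Fix $\delta$ with $2\pi B_0\delta\le\gamma/4$. For each $r$ choose $A_0$ so small that $R[a]\ge\frac\gamma2(\ve+a)$.

We have $a(x)=r^2\tilde a(x/r)$, where $\tilde a\ge0$ is bounded in $C^4(\R)$ independently of $r$, $A$ and $B$. Hence $|\tilde a'|\le C\sqrt{\tilde a}$, and $\rho\le C\sqrt a\le Cr$. Since also $\sqrt\ve\le Cr$, the error in Proposition~\ref{propexp} is at most $Cr(\ve+a)$. Thus $M[u[a]]>0$ where $a>0$, if $r$ is small.

Let $Q$ be the closed strip over $[-r,r]$. By \eqref{eqedge} and \eqref{eqcone}, $u[a]\le0$ on $\partial Q$ and the swept region lies in $E_0^\circ$. Lemma~\ref{lemsweep} applies to every $E_n$. The last barrier is positive at $(0,m(0))$, so this point is protected. Lemma~\ref{lemprot}(ii) concludes the proof.
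\end{proof}

\begin{lemma}\label{lemneutral}
A point of a neutral segment which is a limit of protected points is protected.
\end{lemma}
\begin{proof}
Let $\vartheta=\frac12$ and let $r>0$ be small. By Lemma~\ref{lemprot}(ii), the segment of the strip over some $x_0\in(-r,r)$ is protected. Assume that $x_0<0$; the case $x_0>0$ is analogous. On $[x_0,r]$ take
$$a=\lambda(r-x)^4,\qquad\xi=\lambda(r-x)^3,\qquad0\le\lambda\le\lambda_0\le1 .$$
Then $\rho\le C\xi$, $a\le2r\xi$ and $2aa''-a'^2=8\xi^2$. Using $\sigma\ge-C\sqrt\ve$, we get
$$\frac{2c^2}aM[u[a]]\ge\frac c2\ve+2\pi\xi^2-Cr(\ve+\xi\sqrt\ve+\xi^2)>0$$
where $a>0$, provided $r$ is small. This choice of $r$ does not depend on $x_0$.

Let $Q$ be the closed strip over $[x_0,r]$. The barriers are nonpositive on $\partial Q$ except on the side $x=x_0$. For small $\lambda_0$ and large $n$, the swept points over that side lie in $E_n^\circ$, by \eqref{eqedge} and Lemma~\ref{lemprot}(iii). We conclude as in Lemma~\ref{lempos}.
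\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmexist}]
The set of protected points is open by definition. By Lemmas~\ref{lemprot} and~\ref{lempos} it contains all long and all positive segments, so it meets each component of $\Om$. The remaining segments are neutral, so it is closed in $\Om$ by Lemma~\ref{lemneutral}. Hence it is all of $\Om$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corproduct}]
If $h(\G)<\pi$, regularity gives short segments over an open arc, and $\G$ is not fillable by \cite[Theorem 1.2]{CI}.

Let $h(\G)\ge\pi$. As $\sigma\equiv0$, all critical segments are positive or neutral. It suffices to exclude a component $U$ of $\Om$ made of critical segments. By regularity, their midpoints form a connected embedded curve transverse to the vertical lines. If this curve is closed, it is a graph over $\mathbb S^1$, and $\partial U$ violates the hypothesis.

Otherwise it is $t=m(\theta)$ for $\theta$ in an interval $(\alpha,\beta)\subset\R$. Since $\G$ has finite length, $\beta$ is finite and $m$ has a limit there. The limiting vertical segment lies in $\G$, since otherwise $m$ would extend past $\beta$. Smoothness of $\G$ at its lower endpoint forces $m'\to+\infty$, and smoothness at its upper endpoint forces $m'\to-\infty$. This is a contradiction.
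\end{proof}

\subsection{The proof of Theorem~\ref{thmnonexist}.}\label{secnonex}

\begin{proof}[Proof of Theorem~\ref{thmnonexist}]
Label $\Om^\pm$ so that the strip lies in $\Om^+$, and let $E$ fill $\Om^+$. Apply Lemma~\ref{lemprot}(iii) to $E$ and $E^c$ at both endpoints of the segment. We obtain a box
$$\cB=\{|x|<r,\ 0<y<y_0,\ |\phi|<\phi_0\},\qquad y_0<1,\quad\pi/2<\phi_0<2,$$
whose faces $|\phi|=\phi_0$ miss $\overline E$, and in whose closure
\begin{equation}\label{eqlin}
\{|\phi|<\pi/2-Cy\}\subset E,\qquad\overline E\subset\{|\phi|\le\pi/2+Cy\}.
\end{equation}
Let $\zeta=\max\{|x|-r/2,0\}$. For $\delta\in(0,1]$ put
$$a=\kappa\big(\delta+\ve+(\sigma^+)^2+\zeta^2\big),$$
with $\kappa>0$ fixed so that $a<y_0/2$. Then $a'^2\le Ca$ and $\ve\le Ca$. Here and below, $C$ does not depend on $\delta$ or $\eta$.

Let $W=\cB\cap\{y>\eta+a\cos\phi\}$ for small $\eta>0$. By \eqref{eqlin}, $E\cap W$ is relatively compact, so \eqref{eqcomp} applies. The face $y=y_0$ has bounded area. On the faces $x=\pm r$ we have $a\ge1/C$, so points of $\overline W\cap\overline E$ there satisfy $\big||\phi|-\pi/2\big|\le Cy$. The area element of these faces is $dy\,dt/y$, so their contribution is bounded. With Lemma~\ref{lemcap}, we get $\limsup_{\eta\to0}\cX(\partial W\cap\overline E)\le C$.

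Next we estimate $-\int_{E\cap W}\dv X$ by \eqref{eqdiv}. The term containing $\ve$ is at most $\int\ve/a\,dx\le C$. In the other term, replacing $E\cap W$ by $W$ causes a bounded error, because $\cos\bar\phi\le Cy$ on $\cB\setminus E$. The part containing $k'\phi$ is then odd in $\phi$ and integrates to zero. What remains is
$$\frac2c\int_{-r}^r\int_{-\pi/2}^{\pi/2}\sigma\cos\phi\,\log\frac{y_0}{\eta+a\cos\phi}\,d\phi\,dx,$$
which tends to $\frac4c\int_{-r}^r\sigma\log(1/a)\,dx+O(1)$ as $\eta\to0$. The left side of \eqref{eqcomp} is nonnegative, so
$$\int_{-r}^r\sigma^-\log\frac1a\,dx\le C+\int_{-r}^r\sigma^+\log\frac1a\,dx\le C,$$
where we used $a\ge\kappa(\sigma^+)^2$. Where $|x|<r/2$ and $\sigma<0$, we have $a=\kappa(\delta+\ve)$. Letting $\delta\to0$, monotone convergence gives \eqref{eqlog}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corparallel}]
Here $\ve\equiv0$. If $\sigma<0$ somewhere, \eqref{eqlog} fails. If $\sigma\ge0$, all critical segments are positive or neutral. Some are positive, since $\int_{\mathbb S^1}\sigma\,d\theta=4\pi\tau^2>0$. So Theorem~\ref{thmexist} applies.
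\end{proof}

\subsection{The proof of Theorem~\ref{thmsharp}.}

\begin{proof}[Proof of (a)]
For small $r$, let $\G_r$ be the boundary of $T^+\cup T^-$, where
$$T^\pm=\{|x|<r,\ h/2<\pm(t-m)<h/2+2h_*\}.$$
Translating $T^\pm$ vertically by $\pm1/n$ gives a tall curve. Let $E_n$ fill its exterior. This is a sequence of kind (B) for $\G_r$, and $E_n^c\subset\{x^2+y^2\le r^2\}$ by Lemma~\ref{lemhull}.

For $W=\{|x|<2r,\ |\phi|<\pi/2\}$, the set $W\setminus E_n$ is relatively compact. Inequality \eqref{eqcomp}, applied to $E_n^c$ and $-X$, gives
$$\cX(\partial E_n\cap W)\le\cX(\partial W\setminus E_n)+\int_{W\setminus E_n}\dv X,$$
now with the normals pointing out of $E_n$ and out of $W$. On $\phi=\pm\pi/2$ we have $|\nu-X|\le Cy$ and $dA\le Cy^{-2}dx\,dy$, so the first term on the right is at most $Cr^2$. Since $|k'|\le C\sqrt\ve$, the density in \eqref{eqdiv} is at most
$$C+\max\Big\{\frac{2\sigma^-}{cy}-\frac{\ve}{2\pi y^2},\,0\Big\}.$$
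The maximum vanishes for $y<\ve/C$. Therefore, for small $r$ and all $n$,
\begin{equation}\label{eqsmall}
\cX(\partial E_n\cap W)\le Cr^2+C\int_{-r}^r\sigma^-|\log\ve|\,dx .
\end{equation}
By \eqref{eqlog}, the right side tends to $0$ with $r$.

Suppose that a point with $|x|<2r$ and $|\phi|\le\pi/4$ is not in $E_n^\circ$. Increase its coordinate $y$ up to the last such point $p$. Then $p\in\partial E_n$, and $\langle\nu,e_2\rangle\le0$ at $p$, whereas $\langle X,e_2\rangle\ge1/\sqrt2$. Also $|x|,y\le r$ at $p$. The second fundamental form of $\partial E_n$, and $|\nabla\phi|$ and $|\nabla X|$ near $p$, are bounded independently of $r$ and $n$. So $|\nu-X|\ge1/2$ on a disk of fixed radius in $\partial E_n\cap W$. For small $r$ this contradicts \eqref{eqsmall}.

Thus the midpoints of the segments between $T^+$ and $T^-$ are protected. All other segments of $\G_r$ are long. By Lemma~\ref{lemprot}, $\G_r$ is fillable.
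\end{proof}

\begin{proof}[Proof of (b)]
Since $D<0$, we have $\sigma(0)<0$, and there are $B>0$ and $\vartheta\in(1,2]$ with
$$\pi B<4|\sigma(0)|,\qquad\vartheta ch''(0)/2<4|\sigma(0)|B .$$
For $a=A+Bx^2$ with $A>0$, and for small $|x|$,
$$R[a]=\vartheta c\,\ve+4\sigma Bx^2+A(4\sigma+\pi B)\le-a/C .$$
Moreover $\rho\le C\sqrt a$ and $\ve\le Ca$, so the error in Proposition~\ref{propexp} is $O(a^{3/2})$. Hence there are $r_0,A_0>0$ such that $M[u[a]]\le-a^2/C$ for $|x|\le r_0$ and $0<A\le A_0$. For $u=u[a]$ and a constant $\eta\in[0,a]$,
$$M[u+\eta]-M[u]=\eta\big(1+u_x^2+4\tau u_{xt}+(2u+\eta)u_{xx}\big)\le C\eta .$$
So, for a small fixed $\mu>0$, the functions $v_A=u[a]+\mu A^2$ satisfy $M[v_A]<0$. By \eqref{eqedge}, they are positive on the closed strip.

Let $\G_r'$ bound the part of the strip over $(-r,r)$, and suppose that $E$ fills this part. Let $K$ be the closure of $E$ in $\{y\ge0\}$. By Lemma~\ref{lemhull}, $K$ is compact and lies in an arbitrarily small neighborhood of $\overline\ell$ if $r$ is small. So we may assume that $y<v_{A_0}$ on $K$.

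Now decrease $A$. A first contact of $K$ with $y=v_A$ cannot occur at $y=0$, because there $K$ lies in the closed strip. It cannot occur at $y>0$, because $\partial E$ is minimal and $\{y<v_A\}$ is strictly mean convex. Thus $y<v_A$ on $K$ for all $A\in(0,A_0]$. Since $v_A(0,t)\to0$ as $A\to0$, the set $E$ misses the plane $x=0$. This contradicts $\ell\subset E^\circ$.

Finally, if $h''(0)>0$, then $\ve>0$ for $0<|x|\le r$. So $\ell$ is the only segment of $\G_r$ or of $\G_r'$ which is not long.
\end{proof}

\subsection{The proof of Proposition~\ref{propexamples}.}

Throughout this subsection $\tau=0$, $h=\pi$ and $\phi=t-m$.

\begin{proof}[Proof of (a)]
For $\Lambda=0$, the field $X$ is divergence free and calibrates the boundary of the slab $|t|<\pi/2$.

Now let $m=\Lambda\cos\theta$ with $\Lambda\ge4$. Suppose that $E$ fills the annulus $|\phi|<\pi/2$, and let $\Sigma=\partial E$. In geodesic polar coordinates $(\varrho,\theta)$ on $\mathbb H^2$, use instead the field
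$$X=-\cos\bar\phi\;\partial_\varrho+\sin\bar\phi\;\partial_t,\qquad\dv X\,dV=-\cos\bar\phi\;e^{-\varrho}\,d\varrho\,d\theta\,dt .$$
It is bounded, so its singularity on the axis does not affect the divergence theorem. Put $V=-\int_E\dv X\in(0,4\pi]$.

The proof of Lemma~\ref{lemcap} holds with $x=\theta$ and $y=e^{-\varrho}$, as $|\nabla\theta|=1/\sinh\varrho$ is comparable to $y$ near infinity. Apply \eqref{eqcomp} with $W$ the complement of $\{y\le\eta+a\cos\phi,\ |\phi|\le2\}$ and $a$ constant. Here $E\cap W$ is relatively compact by Lemma~\ref{lemhull}. Letting $\eta\to0$ and then $a\to0$ gives $\cX(\Sigma)\le V$. Since $\dv(e^{-2\varrho}X)\le2e^{-2\varrho}\cos\bar\phi$ and $2e^{-2\varrho}\sinh\varrho\le e^{-\varrho}$,
\begin{equation}\label{eqJ}
\int_\Sigma e^{-2\varrho}\le\cX(\Sigma)+\int_E\dv(e^{-2\varrho}X)\le2V .
\end{equation}
The boundary term at $\varrho=\infty$ vanishes because $E$ has bounded height.

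Give the set of horizontal circles about the axis the measure $e^{-\varrho}d\varrho\,dt$. Let $\nu_1$ be the angular component of $\nu$, so $|\nu_1|\le|\nu-X|$. By the area formula, Cauchy--Schwarz and \eqref{eqJ}, the circles meeting $\Sigma$ have measure at most $\int_\Sigma e^{-\varrho}|\nu_1|\le2V$.

Next consider circles contained in $E$. Let $w_\Lambda$ be the entire minimal graph with boundary values $m$ \cite{NR}. By the maximum principle, $E\subset\{|t-w_\Lambda|\le\pi/2\}$. By uniqueness and symmetry, $w_\Lambda=0$ on $\theta=\pm\pi/2$, and hence $w_\Lambda\ge w_4$ on $|\theta|\le\pi/2$. So a circle in $E$ has $|t|\le\pi/2$ and $w_4(\varrho,0)\le\pi$. As $w_4(\varrho,0)\to4$, its radius is at most some $\varrho_1$ independent of $\Lambda$. These circles have measure at most $\pi$.

Let $L=\sup_t\int_{\mathbb S^1}\cos\bar\phi\,d\theta$, which tends to $0$ as $\Lambda\to\infty$, and assume that $L\le1/4$. If no circle were contained in $E$, we would get $V\le2LV$, which is impossible. So some circle is contained in $E$, and $V\le L(2V+\pi)$ gives $V\le2\pi L$. A vertical line through that circle meets $\Sigma$ at a point with $\varrho\le\varrho_1$. The lower area bound and \eqref{eqJ} then give $1/C\le4\pi L$, with $C$ independent of $\Lambda$. This fails for large $\Lambda$.
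\end{proof}

\begin{proof}[Proof of (b)]
In a chart, let $m(x)=\sgn(x)\,\big|\log|x|\big|^{-1/4}$ near $0$. Its graph is the smooth curve $x=\sgn(t)e^{-1/t^4}$. Continue the strip $|t-m|<\pi/2$ on both sides, widen it, and close it with two vertical sides longer than $\pi$ and rounded corners. This gives a smooth Jordan curve of height $\pi$. Suppose that $E$ fills its interior, and let $\Sigma=\partial E$.

The dilations $(x,y,t)\mapsto(x/|x_0|,y/|x_0|,t)$ are isometries. For small $|x_0|$ they enlarge the neighborhoods of the ideal points $(0,0)\in E^\circ$ and $(0,\pm2)\in(E^c)^\circ$. Also $|xm'|+|x^2m''|\le C$. So Lemma~\ref{lemprot}(iii) applies with uniform constants after dilation. We obtain a box $\cB$ as in Section~\ref{secnonex}, in whose closure, for $x\ne0$,
\begin{equation}\label{eqlin2}
\{|\phi|<\pi/2-C_1y/|x|\}\subset E,\qquad\overline E\subset\{|\phi|\le\pi/2+C_1y/|x|\}.
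\end{equation}

The field $X$ is continuous, locally $W^{1,1}$ and divergence free. Apply \eqref{eqcomp} with $a=\delta/2+\kappa\zeta^2$, where $\delta$ is small, $\zeta$ is as in Section~\ref{secnonex} and $\kappa$ is fixed so that $a<y_0/2$, and with
$$W=\big(\cB\cap\{y>\eta+a\cos\phi\}\big)\setminus\{|x|\le\delta,\ y\le\delta\}.$$
The new face $y=\delta$ has bounded area. By \eqref{eqlin2}, the parts of the new faces $x=\pm\delta$ in $\overline W\cap\overline E$ lie in $\big||\phi|-\pi/2\big|\le Cy/\delta$, so they have bounded area too. Lemma~\ref{lemcap} is needed only on $\delta\le|x|\le r$, where $a|m'|$ and $\int(a'^2/a+am'^2)$ are bounded independently of $\delta$. The other faces are treated as before. Let $\eta\to0$ and then $\delta\to0$. With $\nu_1=\langle\nu,e_1\rangle$, we get
\begin{equation}\label{eqfinite}
\int_{\Sigma\cap\cB\cap\{|x|<r/2\}}\nu_1^2<\infty .
\end{equation}

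For large $j$, let $x_j=(4C_1+1)j^{1/4}2^{-j}$, and consider the disjoint boxes
$$\cB_j=\{|x|<x_j,\ 2^{-j}<y<2^{1-j},\ |t-\pi/2|<m(x_j)/2\}.$$
We have $m(x_j)>j^{-1/4}$, and $C_1y/x_j<m(x_j)/2$ on $\cB_j$. By \eqref{eqlin2}, the face $x=x_j$ lies in $E$ and the face $x=-x_j$ lies outside $\overline E$. So every line in the $x$-direction through $\cB_j$ meets $\Sigma\cap\cB_j$, and
$$\int_{\Sigma\cap\cB_j}|\nu_1|\ge j^{-1/4}\log2 .$$
As $E$ is minimizing, ${\rm Area}(\Sigma\cap\cB_j)\le{\rm Area}(\partial\cB_j)\le Cj^{1/4}$. By Cauchy--Schwarz, $\int_{\Sigma\cap\cB_j}\nu_1^2\ge j^{-3/4}/C$. The sum over $j$ diverges, contradicting \eqref{eqfinite}.
\end{proof}

\section{The proof of Proposition~\ref{propexp}.}\label{secexp}

Write $\sC=\cos s$, $\sS=\sin s$, $p=a'$, $q=aa''$, and
$$\beta=4\tau^2/c^2=1-c^{-2},\qquad\mathcal E=\rho^3+a\rho+\ve\rho+a\sqrt\ve .$$
Thus $a,|p|\le\rho$ and $|q|\le\rho^2$. Choose
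$$w_1=-\frac{2\tau}{c}\,\sS\sC,\qquad\text{so that}\quad w_1''+w_1=\frac{6\tau}c\,\sS\sC .$$
The functions $w_2,w_3,w_4$ are fixed below. For $u=u[a]$, using $s_x=-m'/c$, $s_t=1/c$ and $|\ve'|\le C\sqrt\ve$, we have
\begin{align*}
u/a&=\sC+pw_1+O(\rho^2+a+\ve),\\
u_x&=p\,\sC+am'\sS/c+(p^2+q)w_1+O(\mathcal E),\\
au_{xx}&=q\,\sC+O(\mathcal E).
\end{align*}
These expansions may be differentiated in $s$.

We substitute them in the three parts of \eqref{eqM}. The linear part is exactly
\begin{align*}
\frac{c^2u_{tt}+u}a={}&\frac{\vartheta\ve}{2c}+\frac{6\tau}cp\,\sS\sC\\
&+a\sigma(w_2''+w_2)+p^2(w_3''+w_3)+q(w_4''+w_4).
\end{align*}
The quadratic part, divided by $a$, is
\begin{multline*}
-\frac{6\tau}cp\,\sS\sC+\frac{2a\sigma}{c^2}(2\sC^2-\sS^2)\\
+\frac{2\tau}c\big(q(2\sC w_1'-\sS w_1)+3p^2(\sC w_1'-\sS w_1)\big)+O(\mathcal E).
\end{multline*}
The term involving $w_1$ here equals $-\beta q(2\sC^3-3\sS^2\sC)-3\beta p^2(\sC^3-2\sS^2\sC)$. The cubic part, divided by $a$, is
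$$q\big(\sC^3+(1-\beta)\sS^2\sC\big)+p^2\big(\beta\sC^3-2(1-\beta)\sS^2\sC\big)+O(\mathcal E).$$
The terms linear in $p$ cancel, and we obtain
\begin{equation}\label{eqsum}
\begin{split}
\frac{M[u]}a={}&\frac{\vartheta\ve}{2c}+a\sigma(w_2''+w_2+F_2)+p^2(w_3''+w_3+F_3)\\
&+q(w_4''+w_4+F_4)+O(\mathcal E),
\end{split}
\end{equation}
where
\begin{gather*}
F_2=\frac2{c^2}(2\sC^2-\sS^2),\qquad F_3=-2\beta\sC^3+(8\beta-2)\sS^2\sC,\\
F_4=(1-2\beta)\sC^3+(1+2\beta)\sS^2\sC .
\end{gather*}
Over $[-\pi/2,\pi/2]$, the integrals of $\sC^3$, $\sS^2\sC$, $\sC^4$ and $\sS^2\sC^2$ are $4/3$, $2/3$, $3\pi/8$ and $\pi/8$. So the numbers $\mu_i=\frac12\int_{-\pi/2}^{\pi/2}F_i\,\sC\,ds$ are
$$\mu_2=\frac2{c^2},\qquad\mu_3=-\frac\pi{8c^2},\qquad\mu_4=\frac\pi{4c^2}.$$
For $i=2,3,4$, let $w_i$ solve $w_i''+w_i=\mu_i-F_i$ with $w_i(-\pi/2)=w_i'(-\pi/2)=0$. Multiplying by $\sC$ and integrating by parts gives
$$w_i(\pi/2)=\int_{-\pi/2}^{\pi/2}(\mu_i-F_i)\,\sC\,ds=0 .$$
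With these choices, \eqref{eqsum} becomes
$$\frac{2c^2}aM[u]=\vartheta c\,\ve+4\sigma a+\frac\pi4(2q-p^2)+O(\mathcal E),$$
which proves Proposition~\ref{propexp}.\qed

\end{document}
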